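\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\mm}{/\!\!/}
\DeclareMathOperator{\BGL}{BGL}
\DeclareMathOperator{\BAR}{Bar}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}
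\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sh}{sh}

\begin{document}
\sloppy

\title{Prisms as Thom spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mao realized perfectoid rings as $\E_2$-Thom spectra over spherical Witt vectors and asked for a version for orientable prisms $(A,(d))$. We prove that, over a complete connective $\E_\infty$-ring $B$ in which $\alpha_1$ generates $\pi_{2p-3}$, the Thom spectrum attached to $d$ is discrete if and only if $B$ is a spherical lift of a prism with ideal $(d)$. We then answer Mao's question: $H(A/(d))$ is always such a Thom spectrum over an $\E_\infty$-ring with $\pi_0=A[[x]]/(d-px)$, but in general not over any connective $\E_3$-ring with $\pi_0=A$. Finally, we characterize all bases with no hypothesis on $\alpha_1$, and determine their $\pi_0$ when the Thom spectrum is a perfect $\F_p$-algebra.
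\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We fix a prime $p$. The Hopkins--Mahowald theorem says that killing $p$ in the sphere, among $\E_2$-rings, also kills all the higher homotopy groups. In this article we determine which ring spectra, and which elements, behave in this way. We begin with the construction.

\begin{definition}
Let $B$ be a connective $\E_3$-ring and let $d\in\pi_0B$ be such that $1-d$ is invertible. The loop $1-d\in\pi_1\BGL_1(B)$ extends to a double loop map
\[ f_d\colon\Omega^2S^3\longrightarrow\BGL_1(B). \]
Its \emph{Thom spectrum} $Mf_d$ is the colimit of the corresponding diagram of $B$-modules.
\end{definition}

Every double loop map $\Omega^2S^3\to\BGL_1(B)$ has this form. The spectrum $Mf_d$ is the free $\E_2$-$B$-algebra with $d=0$, and $\pi_0Mf_d=\pi_0B/(d)$. We write $W^+(k)$ for the spherical Witt vectors of a perfect $\F_p$-algebra $k$.

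\begin{theorem}[Hopkins--Mahowald for $R=\F_p$; {\cite[Theorem 1.13]{Mao}}]\label{thm:mao}
Let $R=W(R^\flat)/(\xi)$ be a perfectoid ring. Over $B=W^+(R^\flat)$ one has $Mf_\xi\simeq HR$.
\end{theorem}

Perfectoid rings correspond to perfect prisms. Mao asks \cite[Question 1]{Mao} when, given an orientable prism $(A,(d))$, the ring $A/(d)$ is a Thom spectrum of this kind over an $\E_\infty$-ring related to $A$. He suggests $\pi_0=A$ as a first guess for the relation.

\begin{definition}
A \emph{spherical lift} of a commutative ring $A$ is a connective $\E_\infty$-ring $B$ with $B\otimes H\Z\simeq HA$.
\end{definition}

By Carmeli, Nikolaus and Yuan \cite{CNY}, a $p$-complete spherical lift gives $A$ a canonical $\delta$-structure. Let $\alpha$ be a generator of $\pi_{2p-3}\Sph_p^\wedge\cong\Z/p$, that is, $\alpha_1$ for odd $p$ and $\eta$ for $p=2$.

\begin{theorem}[Main Theorem]\label{thm:main}
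Let $B$ be a connective $\E_\infty$-ring, let $d\in A=\pi_0B$, and suppose that $B$ is $(p,d)$-complete. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $Mf_d\simeq H(A/(d))$, and $\alpha$ generates the $A$-module $\pi_{2p-3}B$.
\item $B$ is a spherical lift of $A$, and $(A,(d))$ is a prism for the canonical $\delta$-structure.
\end{enumerate}
If $d$ is a $p$th power modulo $p$, the condition on $\alpha$ can be omitted from \textup{(i)}.
\end{theorem}

The prism need not be perfect, bounded or $p$-torsion-free. In the direction (i)$\Rightarrow$(ii), the $\delta$-structure and the prism condition are conclusions. Theorem~\ref{thm:two} is a version for $\E_3$-rings.

\begin{corollary}\label{cor:criterion}
Let $(A,(d))$ be a prism in which $d$ is a $p$th power modulo $p$; every prism over a perfect prism has such a generator. A $(p,d)$-complete connective $\E_\infty$-ring $B$ with $\pi_0B=A$ satisfies $Mf_d\simeq H(A/(d))$ if and only if it is a spherical lift of the ring $A$. In particular, $W^+(R^\flat)$ is the only such ring for the prism $(W(R^\flat),(\xi))$.
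\end{corollary}

For arbitrary prisms, Mao's question has a positive answer once $d/p$ is adjoined, and the factor $p$ cannot be removed.

\begin{theorem}\label{thm:all}
Let $A$ be a commutative $\Z_{(p)}$-algebra and $d\in A$ a nonzerodivisor, for instance the generator of an orientable prism. There is a connective $\E_\infty$-$HA$-algebra $A^+$, natural in $(A,d)$, with
\[ \pi_0A^+\cong A[[x]]/(d-px)\qquad\text{and}\qquad Mf_x\simeq H(A/(d)). \]
\end{theorem}

\begin{theorem}\label{thm:no}
Let $(A_0,(d))$ be a nonzero bounded prism in which $d$ is a $p$th power modulo $p$, such as $(\Z_p,(p))$. There is a faithfully flat prism $(A,(d))$ over it with the following property. Let $(A',(d))$ be a faithfully flat prism over $A$, let $B$ be a connective $\E_3$-ring with $\pi_0B=A'$, and let $f\colon\Omega^2S^3\to\BGL_1(B)$ be a double loop map. Then neither $Mf$ nor its $p$-completion is equivalent to the $B$-module $H(A'/(d))$.
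\end{theorem}

In the rings of Theorem~\ref{thm:all} we have $\alpha=0$. This leads us to drop the hypothesis on $\alpha$ altogether.

\begin{definition}
A \emph{Hopkins--Mahowald pair} is a connective $\E_\infty$-ring $B$ with an element $d\in\pi_0B$ such that $B$ is $d$-complete and $Mf_d$ is discrete. Its \emph{quotient} is the ring $\pi_0B/(d)$.
\end{definition}

For a commutative ring $R$, let $R\{x\}$ be the free $\E_3$-$HR$-algebra on a class $x$ of degree $0$ and weight $1$. We will give it a natural graded $\E_\infty$-structure.

\begin{theorem}\label{thm:structure}
Let $B$ be a connective $\E_\infty$-ring, $d\in\pi_0B$ and $R=\pi_0B/(d)$. Then $(B,d)$ is a Hopkins--Mahowald pair if and only if $B$ has a complete $\E_\infty$-filtration $B=F^0\leftarrow F^1\leftarrow\cdots$ with $\gr F\simeq R\{x\}$, such that $d$ comes from a lift of $x$ to $\pi_0F^1$. In particular, every commutative ring $R$ is the quotient of a Hopkins--Mahowald pair with $\pi_0B=R[[x]]$.
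\end{theorem}

Thus $\Sph_p^\wedge$ is a deformation of $\F_p\{x\}$, as $\Z_p$ is of $\F_p[x]$. The filtration places Theorem~\ref{thm:mao} in a family, as the member $c=1$. In characteristic $p$ this family accounts for every possible $\pi_0$.

\begin{theorem}\label{thm:perfect}
Let $R=W(R^\flat)/(\xi)$ be a perfectoid ring.
\begin{enumerate}[\upshape(1)]
\item For each $c\in R^\flat$ there is a Hopkins--Mahowald pair $(B,y)$ with quotient $R$ and $\pi_0B\cong W(R^\flat)[[y]]/(\xi-[c]y)$.
\item Suppose that $R$ is a perfect $\F_p$-algebra. Every Hopkins--Mahowald pair $(B,d)$ with quotient $R$ has $\pi_0B\cong W(R)[[y]]/(p-[c]y)$ and $(d)=(y)$, for some $c\in R$.
\end{enumerate}
\end{theorem}

For a perfect field $k$, the rings that occur are therefore $W(k)$ and $k[[y]]$. So the Hopkins--Mahowald theorem has an $\E_\infty$-base in equal characteristic, and has none for a ramified discrete valuation ring and its uniformizer.

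\begin{remark}
The implication (ii)$\Rightarrow$(i) of Theorem~\ref{thm:main} was known for particular bases. Mao \cite[Section 6]{Mao} treats power series rings over spherical Witt vectors; see also \cite{KN}. Y.~Kato \cite[Theorem D]{YKato} treats the $p$-completions of a spherical logarithmic Habiro ring. Our reduction to residue fields is modelled on Mao's proof, and the use of Dyer--Lashof operations goes back to the classical theorem, as in \cite{CMT,ACB}.

Szafarczyk \cite{Sza} announces a $\hat\delta$-ring with no spherical lift. Theorem~\ref{thm:no} rests on an explicit example of that nature, which we construct here. The relation, through shearing, between the homology of $\Omega^2S^3$ and the cohomology of $B\mathbb{G}_a$ appears in Devalapurkar's work \cite{Dev}, and lies behind our construction of $R\{x\}$. Filtering a ring by descent from even rings is the method of \cite{BMS,HRW}.
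\end{remark}

\begin{remark}
We do not give an algebraic description of the rings that have spherical lifts. Theorem~\ref{thm:perfect}(2) classifies the rings $\pi_0B$, and makes no uniqueness claim for $B$.
\end{remark}

After some recollections, we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:criterion} in Section~\ref{sec:main}, and Theorem~\ref{thm:no} in Section~\ref{sec:no}. Section~\ref{sec:all} constructs $R\{x\}$ and proves Theorem~\ref{thm:all}. Sections~\ref{sec:structure} and~\ref{sec:perfect} prove Theorems~\ref{thm:structure} and~\ref{thm:perfect}. The appendix collects standard facts on completeness and bar constructions.

\begin{notation}
From now on we omit the letter $H$. Tensor products are derived, and $\otimes$ is the smash product. Completeness is meant in the derived sense unless we say ``adically''. We write $M/d$ for the cofiber of $d$ on a module, $A/(d)$ for the ordinary quotient ring, and $k[Y]=k\otimes\Sigma^\infty_+Y$. Flatness of prisms means $(p,d)$-complete flatness, as in \cite{BS}. We put $r=2p-2$.
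\end{notation}

\section{Recollection of Thom spectra and spherical lifts}

In this section and the next, $B$ is a connective $\E_3$-ring and $A=\pi_0B$. For any $d\in A$, let $B\mm d$ be the free $\E_2$-$B$-algebra on the pointed module $B\to B/d$. It commutes with base change, and it is unchanged when $d$ is multiplied by a unit.

\begin{theorem}[{\cite[Theorem 4.10]{ACB}}]
If $1-d$ is invertible, then $Mf_d\simeq B\mm d$.
\end{theorem}

Let $X=\Omega^2(S^3\langle3\rangle)$, the universal cover of $\Omega^2S^3$. For a unit $u\in A^\times$, let $N_u$ be the $\E_2$-Thom spectrum of the restriction of $f_{1-u}$ to $X$. Since $X$ is simply connected and of finite type, $N_u$ is an almost perfect $B$-module with $\pi_0N_u=A$.

For a discrete commutative $A$-algebra $k$ there are Thom isomorphisms of $\E_2$-$k$-algebras
\[ k\otimes_BN_u\simeq k[X],\qquad k\otimes_BMf_d\simeq k[\Omega^2S^3]\quad\text{if $d=0$ in $k$}. \]
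They are canonical and compatible, because the spaces of pointed maps from $S^3\langle3\rangle$ and from $S^3$ to $K(k^\times,3)$ are discrete.

\begin{lemma}\label{lem:split}
There is an equivalence of pointed $B$-modules $Mf_d\simeq N_{1-d}/d$. Consequently:
\begin{enumerate}[\upshape(1)]
\item If $B$ is $d$-complete, then $Mf_d$ is discrete if and only if $N_{1-d}$ is discrete and $d$ is a nonzerodivisor in $A$.
\item If $B$ is $p$-complete, then $N_{1-p}\simeq B\otimes\Z$ and $Mf_p\simeq B\otimes\F_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Loop multiplication $S^1\times X\to\Omega^2S^3$ is an equivalence. As $f_d$ is monoidal, $Mf_d\simeq(B/d)\otimes_BN_{1-d}$. Part (1) follows from Proposition~\ref{prop:complete}. For $B=\Sph_p^\wedge$, the Hopkins--Mahowald theorem and (1) give $N_{1-p}\simeq\Z_p$. Part (2) follows by base change.
\end{proof}

Let $Q$ be Cohen's top operation on $\E_2$-algebras in characteristic $p$. It takes degree $2n-1$ to degree $2pn-1$, and $Q(cz)=c^pQ(z)$ for a scalar $c$. Let $h_0$ generate $H_1(\Omega^2S^3;\F_p)$, and put $h_{i+1}=Qh_i$.

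\begin{proposition}[{\cite{Coh,CMT}}]\label{prop:homology}
$H_*(X;\F_p)$ is the subalgebra of $H_*(\Omega^2S^3;\F_p)$ generated by the classes $h_i$ and $\beta h_i$ with $i\ge1$. In degrees below $r+2$, the reduced homology has the basis $\beta h_1,h_1$, of degrees $r$ and $r+1$.
\end{proposition}

The $p$-primary part of $\pi_rX$ is therefore $\Z/p$. We extend a generator to a map
\[ P=S^r\cup_pe^{r+1}\longrightarrow X, \]
whose cofiber is $p$-locally $(r+2)$-connective.

We need two results on spherical lifts.

\begin{proposition}[{\cite[Example 5.2.7, Proposition 5.2.9]{Ell}}]\label{prop:witt}
Let $k$ be a perfect $\F_p$-algebra and $C$ a $p$-complete connective $\E_\infty$-ring. Maps $W^+(k)\to C$ correspond to ring maps $k\to\pi_0C/(p)$. If $C\otimes\F_p\simeq k$, then $C\simeq W^+(k)$.
\end{proposition}

\begin{proposition}[{\cite[Proposition 2.41 and its proof]{CNY}}]
Let $B$ be a $p$-complete spherical lift of $A$. The Tate-valued Frobenius $B\to B^{tC_p}\simeq B$ is an $\E_\infty$-endomorphism $\varphi$, and $A$ has a $\delta$-structure, natural in $B$, whose Frobenius lift is $\pi_0\varphi$.
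\end{proposition}

Recall also that a $(p,d)$-complete $\delta$-ring $A$ gives a prism $(A,(d))$ exactly when $d$ is a nonzerodivisor and $\delta(d)$ is a unit \cite[Lemma 2.25]{BS}.

\section{Proof of the main theorem}\label{sec:main}

By Lemma~\ref{lem:split}, we have to compare the discreteness of $N_{1-d}$ with that of $N_{1-p}$. We proceed in three steps:
\begin{enumerate}[1.]
\item We attach to each unit $u$ a class $\ell(u)\in\pi_{r-1}B$, using the bottom cells of $N_u$.
\item We show that discreteness passes from $N_u$ to $N_v$ when $\ell(v)$ is a generator.
\item We relate $\ell(1-d)$ to $\delta(d)$.
\end{enumerate}
Throughout this section $B$ is $p$-complete.

\subsection{The bottom cells of $N_u$}

Put $K=\Sigma^{-1}\Sigma^\infty P$. Since $P$ is a suspension, the Thom spectrum over $P$ is the cofiber of a map $w_u\colon B\otimes K\to B$. Let $\ell(u)\in\pi_{r-1}B$ be its restriction to the bottom cell. This class is natural in $B$. Up to sign, it is the image of our generator of $\pi_rX$ in $\pi_r\BGL_1(B)$.

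The degree $p$ self-map of the group $S^3$ induces multiplication by $p$ on homotopy groups. Hence
\begin{equation}\label{eq:power}
\ell(u^p)=p\,\ell(u)=0.
\end{equation}

Let $J_u=\fib(B\to N_u)$. The map $w_u$ lifts to $B\otimes K\to J_u$. After applying $A\otimes_B-$, this lift becomes the desuspension of $A\otimes\Sigma^\infty P\to A\otimes\Sigma^\infty X$. Its cofiber is thus $(r+1)$-connective. In particular $J_u$ is $(r-1)$-connective, $\pi_{r-1}J_u\cong A/(p)$, and
\begin{equation}\label{eq:coker}
\pi_{r-1}N_u\cong\pi_{r-1}B/A\ell(u).
\end{equation}

\begin{lemma}\label{lem:bottom}
Suppose that $N_u$ is discrete. Then $\pi_{r-1}B$ is a free $A/(p)$-module with basis $\ell(u)$. For every unit $v$ there are $a,b\in A$ with $pa=pb$ and the following properties.
\begin{enumerate}[\upshape(1)]
\item $\ell(v)=a\,\ell(u)$.
\item Let $k$ be a discrete commutative $A/(p)$-algebra, and let $\psi\colon k[X]\to k[X]$ be the base change of the truncation $N_v\to A\simeq N_u$. Then $\psi$ is multiplication by $a$ on $\pi_r$ and by $b$ on $\pi_{r+1}$.
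\item Let $T$ be a $B$-algebra with even homotopy groups. Then $w_v=b\,w_u$ in $[K,T]\cong\pi_r(T)/p\pi_r(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $J_u=\tau_{\ge1}B$, which gives the first assertion. The truncation induces a map $J_v\to J_u$. Since $K$ has dimension $r$, the composite $B\otimes K\to J_v\to J_u$ lifts to an endomorphism $\phi$ of $B\otimes K$, and $w_v=w_u\phi$.

The base change $A\otimes_B\phi$ is represented by a chain endomorphism of $A\xrightarrow{p}A$. Let $a$ and $b$ be its components on the bottom and top cells. Then $pa=pb$, and (1) and (2) follow.

For (3), let $\mathrm{pr}\colon B\otimes K\to\Sigma^rB$ be the projection to the top cell. Since $[K,\Sigma^rB]=[K,\Sigma^rA]=A/(p)$, we have $\mathrm{pr}\circ\phi=b\cdot\mathrm{pr}$. Since $\pi_{r-1}T=0$, the composite of $w_u$ with $B\to T$ factors through $\mathrm{pr}$.
\end{proof}

Applying this to $\Sph_p^\wedge$ and $u=1-p$, we see that we may take $\alpha=\ell(1-p)$.

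\subsection{Discreteness passes from $N_u$ to $N_v$}

\begin{lemma}\label{lem:atomic}
Let $k$ be a field of characteristic $p$. An endomorphism $\psi$ of the $\E_2$-$k$-algebra $k[X]$ which is bijective on $\pi_r$ and $\pi_{r+1}$ is an equivalence.
\end{lemma}

\begin{proof}
Let $M=k\otimes\Sigma^\infty P\simeq\Sigma^rk\oplus\Sigma^{r+1}k$, and consider
\[ \rho\colon\Free_{\E_2}(M)\simeq k[\Omega^2\Sigma^2P]\longrightarrow k[X]. \]
For $k=\F_p$, the image of $\rho$ on homotopy groups contains $h_1$ and is closed under products, $Q$ and $\beta$. By Proposition~\ref{prop:homology}, $\rho$ is surjective on homotopy groups, and the same then holds for every $k$.

The hypothesis gives an automorphism $g$ of $M$ with $\psi\rho|_M\simeq\rho|_M\circ g$. Hence $\psi\rho\simeq\rho\circ\Free_{\E_2}(g)$, and $\psi$ is surjective on homotopy groups. These are finite-dimensional, so $\psi$ is an equivalence.
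\end{proof}

\begin{proposition}\label{prop:exchange}
Suppose that $N_u$ is discrete, and that each of $\ell(v)$ and $\alpha$ generates $\pi_{r-1}B$. Then $N_v$ is discrete.
\end{proposition}

\begin{proof}
We first show that an element $z\in A$ with $pz=0$ lies in every maximal ideal. In the $\E_3$-ring $B[1/z]$ we have $1-p=1$, so $\alpha$ maps to $\ell(1)=0$. Thus $z^n\alpha=0$ for some $n$. Since $\alpha$ is a basis over $A/(p)$, we get $z^n\in(p)$, and $p$ lies in the Jacobson radical.

Let $k$ be the residue field of a maximal ideal, and take $a,b$ as in Lemma~\ref{lem:bottom}. The image of $a$ in $k$ is nonzero because $\ell(v)$ is a generator. The element $b$ has the same image because $p(a-b)=0$. By Lemma~\ref{lem:atomic}, the map $N_v\to N_u$ becomes an equivalence after applying $k\otimes_B-$.

The cofiber of this map is almost perfect. Its lowest nonzero homotopy group, if there were one, would be a finitely generated $A$-module with zero fiber at every maximal ideal. By Nakayama's lemma the cofiber is zero.
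\end{proof}

\begin{theorem}\label{thm:two}
Let $B$ be a $(p,d)$-complete connective $\E_3$-ring. Any two of the following conditions imply the third.
\begin{enumerate}[\upshape(a)]
\item $Mf_d$ is discrete.
\item $B\otimes\Z$ is discrete and $d$ is a nonzerodivisor in $A$.
\item $\ell(1-d)$ and $\alpha$ generate the same submodule of $\pi_{2p-3}B$.
\end{enumerate}
If $d$ is a $p$th power modulo $p$, then \textup{(a)} alone implies \textup{(b)} and \textup{(c)}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:split}, conditions (a) and (b) say that $d$ is a nonzerodivisor and that $N_{1-d}$, respectively $N_{1-p}$, is discrete. By Lemma~\ref{lem:bottom}, they imply that $\ell(1-d)$, respectively $\alpha$, generates $\pi_{r-1}B$. So together they give (c). Either one of them, together with (c), gives the other by Proposition~\ref{prop:exchange}.

Now assume (a), and assume that $d$ is a $p$th power modulo $p$. Then $1-d$ is the $p$th power of a unit of the $\E_3$-ring $B\otimes\F_p$. By \eqref{eq:power}, the class $\ell(1-d)$ maps to zero in $B\otimes\F_p\simeq N_{1-p}/p$. By \eqref{eq:coker}, $\pi_{r-1}N_{1-p}=\pi_{r-1}B/A\alpha$. This group is killed by $p$, so it injects into $\pi_{r-1}(N_{1-p}/p)$. Hence the generator $\ell(1-d)$ lies in $A\alpha$, which proves (c).
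\end{proof}

\subsection{Conclusion: $\ell(1-d)$ detects distinguished elements}

\begin{proposition}\label{prop:delta}
Let $B$ be a $(p,d)$-complete spherical lift of $A$. Then $\ell(1-d)$ generates $\pi_{r-1}B$ if and only if $\delta(d)$ is a unit.
\end{proposition}

\begin{proof}
The class $\alpha$ is a basis of $\pi_{r-1}B$ over $A/(p)$, so we can write $\ell(1-d)=\lambda\alpha$. Let $k$ be an algebraic closure of the residue field of a maximal ideal of $A$. We show that $\lambda$ vanishes in $k$ if and only if $\delta(d)$ does.

The $\delta$-ring $A_\infty=\varinjlim_\varphi A$ is perfect, hence $p$-torsion-free \cite[Lemma 2.28]{BS}. So $(\varinjlim_\varphi B)\otimes\F_p$ is the perfect ring $A_\infty/(p)$. By Proposition~\ref{prop:witt} we obtain maps
\[ B\longrightarrow(\varinjlim\nolimits_\varphi B)^\wedge_p\simeq W^+(A_\infty/(p))\longrightarrow W^+(k). \]
The composite induces a $\delta$-map $A\to W(k)$ lifting $A\to k$. It sends $d$ to some $py$, and $\delta(py)\equiv y^p$ modulo $p$. By naturality, $\ell(1-py)=\lambda\alpha$ in $\pi_{r-1}W^+(k)=k\alpha$.

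If $y$ is a unit, then $W^+(k)\mm py\simeq W^+(k)\mm p\simeq k$ is discrete, so $\ell(1-py)\ne0$ by Lemmas~\ref{lem:split} and~\ref{lem:bottom}.

Otherwise $1-py$ lies in $1+p^2W(k)$ and is therefore a $p$th power. For $p=2$ this uses $(1+2z)^2=1+4(z+z^2)$ and the fact that $k$ is algebraically closed. Then $\ell(1-py)=0$ by \eqref{eq:power}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). Both $\ell(1-d)$ and $\alpha$ generate $\pi_{r-1}B$. By Theorem~\ref{thm:two}, $B$ is a spherical lift and $d$ is a nonzerodivisor. By Proposition~\ref{prop:delta}, $\delta(d)$ is a unit.

Assume (ii). Then $\alpha$ is a generator by Lemma~\ref{lem:bottom}, and $\ell(1-d)$ is a generator by Proposition~\ref{prop:delta}. So $Mf_d$ is discrete by Theorem~\ref{thm:two}. The last assertion follows from the last assertion of that theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
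Write $d=e^p+py$. For every $\delta$-structure on $A$ we have $\delta(e^p)\equiv0$ and $\delta(d)\equiv y^p$ modulo $p$. So if $\delta(d)$ is a unit for one $\delta$-structure, it is a unit for all of them. Now apply Theorem~\ref{thm:main}. The uniqueness statement follows from Proposition~\ref{prop:witt}.
\end{proof}

\begin{example}
A spherical lift $B$ of a $(p,d)$-complete ring $A$ is $(p,d)$-complete, since each $B\otimes\tau_{\le n}\Sph$ is built from finitely many shifts of $A$. So Theorem~\ref{thm:main} contains Theorem~\ref{thm:mao}, of which we have used only the classical case.

It also covers every complete log regular local ring $R$ of residue characteristic $p$, with arbitrary residue field $k$. By \cite[Theorem 3.2]{KKato}, $R=C[[M]]/(d)$ for a Cohen ring $C$, a fine sharp monoid $M$, and a series $d$ with constant term $p$. A $p$-basis makes $k$ relatively perfect over a polynomial ring, so \cite[Theorem 5.2.5]{Ell} gives a spherical lift $C^+$ of $C$. The completed monoid ring $C^+[[M]]$ is a spherical lift of $C[[M]]$. Its augmentation to $C^+$ sends $\delta(d)$ to $\delta(p)$, so $\delta(d)$ is a unit and $Mf_d\simeq R$.
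\end{example}

\section{Prisms which are not Thom spectra}\label{sec:no}

Let $\Lambda$ be the ring of differential forms of even degree on $\Z_{(p)}[z_0,\dots,z_{2p}]$ that are killed by contraction with $\sum z_i\,\partial/\partial z_i$. It is commutative, finite over the polynomial ring, and free over $\Z_{(p)}$. Write
\[ \Lambda=\Z_{(p)}[z_0,\dots,z_{2p}]\oplus\Lambda_+, \]
where $\Lambda_+$ is the ideal of forms of positive degree.

A form $\omega\in\Lambda_+$ is a sum of commuting monomial forms of square zero, so $\omega^p$ is divisible by $p$ as a form. The form $\omega^p/p$ is again killed by the contraction, so $\omega^p\in p\Lambda_+$. It follows that
\[ \varphi(g+\omega)=g(z_0^p,\dots,z_{2p}^p) \]
is a Frobenius lift, which makes $\Lambda$ a $\delta$-ring.

For a commutative $\Lambda$-algebra $D$, consider the $\E_\infty$-ring
\[ \check C(D)=\lim_{\emptyset\ne I\subseteq\{0,\dots,2p\}}D[1/z_I],\qquad z_I=\prod_{i\in I}z_i. \]
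Give $z_i$ and $dz_i$ weight one. By the Euler sequence, the weight zero part of $\check C(\Lambda)$ is $R\Gamma(\mathbb P^{2p},\Omega^{\mathrm{even}})$. Let $\gamma\in H^2(\mathbb P^{2p},\Omega^2)\subseteq\pi_{-2}\check C(\Lambda)$ be the square of the hyperplane class. Then $\gamma^p$ generates $H^{2p}(\mathbb P^{2p},\Omega^{2p})$, and it stays nonzero in $\check C(k\otimes_\Z\Lambda)$ for every field $k$ of characteristic $p$.

On the cohomology of a cosimplicial commutative $\F_p$-algebra, the Dyer--Lashof operation $Q^0$ is induced by Frobenius \cite{May,Pri}. Frobenius kills $\Lambda_+/p\Lambda_+$, so
\begin{equation}\label{eq:Q0}
Q^0\gamma=0\quad\text{in }\pi_{-2}\check C(\Lambda/(p)).
\end{equation}

\begin{proposition}\label{prop:obstruction}
Let $B$ be a connective $\E_3$-ring such that $D=B\otimes\Z$ is discrete, and let $\Lambda\to D$ be a ring map. Then $\gamma^p=0$ in $\pi_*(\check C(D)\otimes_\Z\F_p)$.
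\end{proposition}

\begin{proof}
The finite limit $Y=\lim_IB[1/z_I]$ is an $\E_3$-ring with $Y\otimes\Z\simeq\check C(D)$. Therefore the $\E_3$-$\F_p$-algebra $Y\otimes\F_p$ underlies the $\E_\infty$-$\check C(\Lambda/(p))$-algebra $\check C(D)\otimes_\Z\F_p$. We regard $\gamma$ as a class in the mod $p$ homology $H_{-2}Y$. It comes from integral homology, so $\beta\gamma=0$.

Consider the extended powers
\[ Y'=\Conf_p(\mathbb R^3)_+\otimes_{\Sigma_p}Y^{\otimes p},\qquad Y''=(Y^{\otimes p})_{h\Sigma_p}. \]
We have maps of spectra $\mu\colon Y'\to Y$ and $j\colon Y'\to Y''$. The $\E_\infty$-structure on $Y\otimes\F_p$ gives a linear map $\bar\mu\colon H_*Y''\to H_*Y$ with $\mu_*=\bar\mu j_*$.

Let $e_i\otimes\gamma^{\otimes p}\in H_{i-2p}Y''$ be the standard classes. Then $\bar\mu(e_0\otimes\gamma^{\otimes p})=\gamma^p$. The class $\bar\mu(e_r\otimes\gamma^{\otimes p})$ is a unit multiple of $Q^0\gamma$, which is zero by \eqref{eq:Q0}.

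The map $H_i(\Conf_p(\mathbb R^3)/\Sigma_p)\to H_i(B\Sigma_p)$ is surjective for $i\le r$ \cite[Section 5]{Coh}. Since $\gamma$ has even degree, it follows that $e_r\otimes\gamma^{\otimes p}=j_*\zeta$ for some $\zeta\in H_{-2}Y'$.

Let $P^1_*$ be the dual Steenrod operation, meaning $Sq^2_*$ when $p=2$. The Nishida relations in $H_*Y''$ \cite[III.1.1]{BMMS} give
\[ P^1_*(e_r\otimes\gamma^{\otimes p})=\varepsilon\,e_0\otimes\gamma^{\otimes p},\qquad\varepsilon\in\F_p^\times. \]
Indeed, the relevant binomial coefficient is $\binom{1-p}{1}$ for odd $p$ and $\binom{-2}{2}$ for $p=2$. For $p=2$ there is one further term, which vanishes because $\beta\gamma=0$.

Since $\mu$ and $j$ are maps of spectra, they commute with $P^1_*$. Hence
\[ \varepsilon\gamma^p=\bar\mu P^1_*j_*\zeta=\mu_*P^1_*\zeta=P^1_*\mu_*\zeta=0.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Let $A$ be the $(p,d)$-completion of the $\delta$-ring $A_0\otimes_\Z\Lambda$. It is a faithfully flat prism over $A_0$ by \cite[Lemma 3.7]{BS}.

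Suppose that $A'$, $B$ and $f=f_{d'}$ are as in the statement and that $(Mf)^\wedge_p\simeq A'/(d)$. This includes the case $Mf\simeq A'/(d)$. The module $\pi_0Mf=A'/(d')$ is already $p$-complete, so $(d')=(d)$ and $d'$ is a unit multiple of $d$. We may replace $B$ by its $(p,d)$-completion. This leaves $\pi_0B$ unchanged, and $Mf_d$ is then discrete by Proposition~\ref{prop:complete}. By Theorem~\ref{thm:two}, $B\otimes\Z\simeq A'$. By Proposition~\ref{prop:obstruction}, $\gamma^p=0$ in $\check C(A')\otimes_\Z\F_p$.

Let $k$ be the residue field of a maximal ideal of $A_0$. Then $D=A'\otimes_{A_0}k$ is a discrete, faithfully flat $k\otimes_\Z\Lambda$-algebra. So $\gamma^p\ne0$ in $\check C(D)$. As $\check C(A')\otimes_\Z\F_p$ maps to $\check C(D)$, this is a contradiction.
\end{proof}

\section{All prisms being Thom spectra after adjoining $d/p$}\label{sec:all}

\subsection{Preparations}

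Graded spectra whose weight $j$ part is concentrated in degree $2j$ form the heart of a $t$-structure compatible with tensor products. Since the degrees are even, the $\E_\infty$-rings in this heart are the same as ordinary graded commutative rings $D$. We write $\sh D$ for the graded $\E_\infty$-ring corresponding to $D$.

Call a cosimplicial abelian group $U$ \emph{finite} if its terms are free of finite rank and its normalized complex is bounded. For a commutative ring $R$, define graded $\E_\infty$-$R$-algebras
\[ C(U)=\Tot\sh\Sym_R(R\otimes_\Z U),\qquad C^\Gamma(U)=\Tot\sh\Gamma_R(R\otimes_\Z U), \]
where $\Gamma$ is the divided power algebra.

\begin{lemma}\label{lem:bar}
Let $0\to U'\to U\to U''\to0$ be an exact sequence of finite cosimplicial abelian groups, with $U$ acyclic. Then $\BAR C(U')\simeq C(U'')$, and likewise for $C^\Gamma$.
\end{lemma}

\begin{proof}
The sequence splits in each cosimplicial degree, so there
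\[ R\otimes_{\sh\Sym(R\otimes_\Z U')}\sh\Sym(R\otimes_\Z U)\simeq\sh\Sym(R\otimes_\Z U''). \]
In a fixed weight, the bar resolution expresses the left side as a finite extension of shifts of tensor products of symmetric powers. These have bounded normalized complexes of finite free $R$-modules, so $\Tot$ commutes with the tensor products by the Eilenberg--Zilber theorem. Thus $R\otimes_{C(U')}C(U)\simeq C(U'')$.

By the Dold--Kan correspondence $U$ is cosimplicially contractible, so $C(U)\simeq R$. The proof for $\Gamma$ is the same.
\end{proof}

Let $S_m=\{0,\dots,m\}$, let $E^m$ be the free abelian group on $S_m$, and let $V^m=\ker(E^m\to\Z)$. The normalized complex of $E$ is $\Z\xrightarrow{\sim}\Z$ in degrees $0$ and $1$. So $E$ is acyclic and $\Tot V\simeq\Sigma^{-1}\Z$. We apply Lemma~\ref{lem:bar} to $0\to V\to E\to\Z\to0$ and to its tensor product with $V$. This gives
\begin{equation}\label{eq:bar}
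\BAR C(V\otimes_\Z V)\simeq C(V),\qquad\BAR C(V)\simeq\sh R[\sigma],
\end{equation}
where $\sigma$ has weight one.

\begin{proposition}\label{prop:free}
The graded $\E_\infty$-$R$-algebra $C(V\otimes_\Z V)$ is the free $\E_3$-$R$-algebra $R\{x\}$ on a class of degree $0$ and weight $1$. Moreover $R\{x\}\mm x\simeq R$.
\end{proposition}

\begin{proof}
The bar construction of $\sh R[\sigma]$ is concentrated in weights $0$ and $1$. By \eqref{eq:bar} and Proposition~\ref{prop:barfacts}, $C(V)$ is the free $\E_2$-algebra on its weight one part $\Sigma R$. For the same reason, $C(V\otimes_\Z V)$ is the free $\E_3$-algebra on its weight one part $R$.

The augmentation $R\{x\}\mm x\to R$ is an equivalence in weights $\le1$. Its base change along $R\{x\}\to R$ is a map of $\E_2$-algebras $\Free_{\E_2}(\Sigma R)\to C(V)$. Both sides are free on their weight one parts, where the map is an equivalence. So the base change is an equivalence. Looking at the lowest weight of the cofiber, we see that the augmentation is one too.
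\end{proof}

From now on $R\{x\}$ carries this $\E_\infty$-structure. It is connective, and $\pi_0R\{x\}=R[x]$.

\begin{lemma}\label{lem:px}
Let $R=\Z_{(p)}$. There is a map of graded $\E_\infty$-$R$-algebras $R[y]\to R\{x\}$ with $y\mapsto px$.
\end{lemma}

\begin{proof}
Since $p^n/n!\in R$, the rule $z^n/n!\mapsto(pz)^n/n!$ defines a natural ring map $\Gamma_R(M)\to\Sym_R(M)$ for free modules $M$. It gives a map $C^\Gamma(V\otimes_\Z V)\to R\{x\}$ which is multiplication by $p$ in weight one. It remains to identify the source with $R[y]$.

The complex $\Tot\Gamma^j_R(R\otimes_\Z V\otimes_\Z V)$ is dual to the $j$th derived symmetric power of $\Sigma^2R$. By d\'ecalage \cite[I.4.3.2.1]{Ill}, the latter is $\Sigma^{2j}R$. So $C^\Gamma(V\otimes_\Z V)$ is a discrete ring, and its weight one generator defines a map from $R[y]$.

After two bar constructions, the homotopy ring on either side is a divided power algebra on one class of weight one; for the target this is Lemma~\ref{lem:bar}. The induced ring map is bijective in weight one. Since $R$ is torsion-free, it is bijective. We conclude by Proposition~\ref{prop:barfacts}.
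\end{proof}

\subsection{Construction of $A^+$}

\begin{lemma}\label{lem:completion}
Let $B'$ be a connective $\E_\infty$-ring and let $x\in\pi_0B'$ be such that $B'\mm x\simeq R$ is discrete. If $B$ is the $x$-completion of $B'$, then $(B,x)$ is a Hopkins--Mahowald pair with quotient $R$.
\end{lemma}

\begin{proof}
The element $x$ acts invertibly on the cofiber of $B'\to B$, and by zero on $R$. Hence $B\mm x\simeq B\otimes_{B'}R\simeq R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Put $B'=A\otimes_{\Z_{(p)}[y]}\Z_{(p)}\{x\}$, using the maps $y\mapsto d$ and $y\mapsto px$. By Proposition~\ref{prop:free},
\[ B'\mm x\simeq A\otimes_{\Z_{(p)}[y]}\Z_{(p)}\simeq A/(d). \]
Let $A^+$ be the $x$-completion of $B'$. Lemma~\ref{lem:completion} gives $Mf_x\simeq A/(d)$. In $\pi_0A^+$ we have $d=px$, and $x$ is a nonzerodivisor by Lemma~\ref{lem:split}. The map $A[[x]]/(d-px)\to\pi_0A^+$ is bijective modulo $x$, hence bijective by Lemma~\ref{lem:iso}.
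\end{proof}

\section{Characterizing the bases as deformations of free $\E_3$-algebras}\label{sec:structure}

Our filtrations are decreasing, and constant in degrees $\le0$. A filtration $F$ is \emph{complete} if $\lim_jF^j=0$.

\begin{proposition}\label{prop:deform}
Let $F$ be a complete filtered $\E_\infty$-ring with $\gr F\simeq R\{x\}$, and let $d\in\pi_0F^1$ lift $x$. Then the filtered algebra $F\mm d$ is $R$ in filtration $0$ and vanishes in positive filtration. Moreover $(F^0,d)$ is a Hopkins--Mahowald pair with quotient $R$.
\end{proposition}

\begin{proof}
Each $F^j=\lim_nF^j/F^n$ is connective, as the terms are connective and the transition maps are surjective on $\pi_0$. The ring $F^0$ is $d$-complete because $d$ acts nilpotently on each $F^0/F^n$.

Let $F(n)$ be $F$ with its filtration shifted up by $n$. The word length filtration of $F\mm d$ has the quotients
\[ \Conf_n(\mathbb R^2)_+\otimes_{\Sigma_n}(\Sigma F(1))^{\otimes_Fn}. \]
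The $n$th quotient is a finite colimit of copies of $\Sigma^nF(n)$, so it is complete and $n$-connective. It follows that $F\mm d$ is complete. Its associated graded is $R\{x\}\mm x\simeq R$. This proves the first claim, and the second follows on passing to underlying objects.
\end{proof}

For the converse we need relative B\"okstedt periodicity, which follows from the Thom spectrum description as in \cite{KN}. The last assertion of the next proposition is used only in Section~\ref{sec:perfect}.

\begin{proposition}\label{prop:thh}
Let $(B,d)$ be a Hopkins--Mahowald pair with quotient $R$. Then $\pi_*\THH(R/B)=R[\sigma]$ with $|\sigma|=2$. The ring $\TC^-(R/B)$ is even, and $A=\pi_0B\to\pi_0\TC^-(R/B)$ is an isomorphism.
\end{proposition}

\begin{proof}
The Thom isomorphism gives $R\otimes_BR\simeq R[\Omega^2S^3]$ as $\E_2$-$R$-algebras. Taking bar constructions, we get $\THH(R/B)\simeq R[\Omega S^3]$ as $\E_1$-algebras. This proves the first assertion.

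The homotopy fixed point spectral sequence therefore degenerates, and $\pi_0\TC^-(R/B)$ has a complete filtration with associated graded $R[\sigma t]$. The ring $A$ is $d$-torsion-free and $d$-adically complete. So it suffices to show that $d$ maps to a generator of $R\sigma t$.

We may check this in $\HH(R/A)$, which has the same $\pi_2=(d)/(d^2)$. By base change we reduce to $\HH(\Z/\Z[d])$, graded with $d$ in weight one. In weight one, the unit is an equivariant map $\Z\to\Sigma^2\Z$ with fiber $\Z[S^1]$. It is thus the Euler class, up to sign, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
One direction is Proposition~\ref{prop:deform}. Applying it to $F^j=\prod_{i\ge j}R\{x\}_i$ gives the last assertion.

Conversely, let $(B,d)$ be a Hopkins--Mahowald pair. For a space $G$, let $R^{\otimes G}$ be the colimit of the constant $G$-diagram at $R$ in $\E_\infty$-$B$-algebras. We will recover $B$ from these rings, with $G$ a graph, and then filter them.

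\emph{Step 1. For finite connected graphs $G$ there is a natural isomorphism}
\[ \pi_{2*}R^{\otimes G}\cong\Sym^*_RH_1(G;R), \]
\emph{and the odd homotopy groups vanish.}

The graph is equivalent to a wedge of circles, so $R^{\otimes G}$ is a tensor product over $R$ of copies of $\THH(R/B)$. By Proposition~\ref{prop:thh}, its homotopy ring is the symmetric algebra on $\pi_2$.

Send a loop $\lambda\colon S^1\to G$ to $\lambda_*\sigma\in\pi_2R^{\otimes G}$. This is additive in $\lambda$. Indeed, it suffices to treat the product loop in $S^1\vee S^1$, where $\pi_2$ is detected by the two projections. We obtain a natural map $H_1(G;R)\to\pi_2R^{\otimes G}$, which is bijective for a wedge of circles.

\emph{Step 2. Let $G^m$ be the join $S_m*S_m$. Then $B\simeq\Tot R^{\otimes G^\bullet}$.}

We compute the limit of the bicosimplicial ring $R^{\otimes(S_m*S_n)}$. The graph $S_m*S_n$ is a union of $n+1$ cones on $S_m$. So for fixed $m$ we get the Amitsur complex of $R^{\otimes S_m}\to R$. This map has $1$-connective fiber, so the totalization is $R^{\otimes S_m}$.

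As $m$ varies we get the Amitsur complex of $B\to R$. The fiber of the map from $B$ to its totalization is $\lim_nI^{\otimes_Bn}$, where $I=\fib(B\to R)$. The module $I$ is connective, and it is almost perfect because $R\simeq Mf_d$. Hence this limit is $d$-complete. It therefore suffices to prove that
\[ \lim\nolimits_n(I^{\otimes_Bn}\otimes_BM)=0 \]
for $M=B/d$. This holds when $M$ is an $R$-module, since the transition maps are then null. The homotopy groups of $B/d$ are killed by $d^2$, so by extensions it holds for each truncation of $B/d$. By connectivity it holds for $B/d$.

\emph{Step 3. The filtration.}

Put $F^j=\Tot\tau_{\ge2j}R^{\otimes G^\bullet}$. By Step 2 this is a complete $\E_\infty$-filtration of $B$. The homology of a join gives $H_1(G^\bullet;\Z)\cong V\otimes_\Z V$. By Step 1,
\[ \gr F\simeq C(V\otimes_\Z V)=R\{x\}. \]
Finally $F^1=\fib(B\to R)$, so $\pi_0F^1=(d)$. Since $F^2$ is connective, $d$ maps to a generator of $\pi_0\gr^1F=Rx$. After rescaling $\sigma$, this generator is $x$.
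\end{proof}

\section{Analogues of spherical Witt vectors}\label{sec:perfect}

\subsection{A family of bases for a perfectoid ring}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}(1)]
Let $S=W^+(R^\flat)$, and let $F$ be the filtration that Theorem~\ref{thm:structure} attaches to $(S,\xi)$. The Rees construction is a symmetric monoidal, colimit-preserving functor from filtered spectra to modules over $\Sph[\tau]=\Sph[\N]$ \cite[Section 3.1]{Rot}. Thus $\mathcal R=\bigoplus_{j\in\Z}F^j$ is a connective $\E_\infty$-$S[\tau]$-algebra.

Let $y\in\pi_0\mathcal R$ be the class $\xi\in\pi_0F^1$, so that $\tau y=\xi$. By Proposition~\ref{prop:deform}, $\mathcal R\mm y\simeq R\otimes_SS[\tau]$.

The element $c$ gives a map of $\E_\infty$-rings
\[ \Sph[\tau]\longrightarrow\Sph[\N[1/p]]^\wedge_p\simeq W^+(\F_p[\tau^{1/p^\infty}])\longrightarrow S,\qquad\tau\longmapsto[c]. \]
Use it to form $B'=\mathcal R\otimes_{S[\tau]}S$. Then $B'\mm y\simeq R$, and $\xi=[c]y$ in $\pi_0B'$. The $y$-completion of $B'$ has the required properties by Lemmas~\ref{lem:completion} and~\ref{lem:iso}.
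\end{proof}

\subsection{The case of perfect rings}

We will obtain the restriction on $\pi_0B$ from a divisibility property of $v_1$. Recall that $w_{1-p}\colon K\to\Sph^\wedge_p$ extends $\alpha$ over the Moore spectrum. Its image in $\pi_r(T)/p\pi_r(T)$, for an even $\E_\infty$-$\Sph_p^\wedge$-algebra $T$, is therefore a unit multiple of $v_1$, the coefficient of $s^p$ in the $p$-series $[p](s)$.

\begin{lemma}\label{lem:v1}
Let $R'=W(L)/(\xi)$ be a perfectoid ring with tilt $L$, and let $t$ generate $\pi_{-2}\TC^-(R';\Z_p)$. In $\pi_0\TC^-(R';\Z_p)/(p)=L$, the element $v_1t^{p-1}$ is a unit multiple of $\bar\xi^p$.
\end{lemma}

\begin{proof}
We use \cite[Proposition 6.2]{BMS}. It states that $\pi_*\TC^-(R';\Z_p)=W(L)[\sigma,t]/(\sigma t-\xi)$, and that $\varphi(\xi)$ generates the kernel of
\[ W(L)=\pi_0\TP(R';\Z_p)\longrightarrow\pi_0\THH(R';\Z_p)^{tC_p}. \]
Choose a complex orientation, and take $t$ to be the Euler class of the standard character. The same kernel is then generated by $[p](t)/t=\sum_na_nt^n$, where $a_n\in\pi_{2n}\TC^-(R';\Z_p)$. Note that $a_nt^n\in(\xi^n)$.

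Modulo $p$, the series $[p](s)$ is a series in $s^p$. Hence $[p](t)/t\equiv v_1t^{p-1}$ modulo $(p,\xi^{2p-1})$. The claim follows, because $\varphi(\xi)\equiv\xi^p$ modulo $p$ and $\xi$ lies in the Jacobson radical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}(2)]
Put $A=\pi_0B$. Since $p\in(d)$, the ring $B$ is $p$-complete. Since $A$ is $d$-adically complete, there is a unique map $W(R)\to A$ over $R$. It lifts to $W^+(R)\to B$ by Proposition~\ref{prop:witt}. The map $W(R)[[z]]\to A$ with $z\mapsto d$ is surjective, so
\[ p=d\,g(d)\qquad\text{for some }g\in W(R)[[z]]. \]
Let $\bar g\in R[[z]]$ be the reduction of $g$, and put $c=\bar g(0)$. The main point is to show that $c$ divides every coefficient of $\bar g$.

\emph{Step 1. Apply Lemma~\ref{lem:bottom} with $u=1-d$ and $v=1-p$. Then $b$ maps to $c^p$ in $R$.}

The map $N_{1-p}\to N_{1-d}$ is compatible with the map $Mf_p\to R\simeq Mf_d$, since $R$ is discrete. Base change to $R$ gives an $\E_2$-endomorphism $\psi$ of $R[\Omega^2S^3]$ extending the endomorphism of $R[X]$ in Lemma~\ref{lem:bottom}(2).

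On $1$-skeleta, $Mf_p\to Mf_d$ is the map $B/p\to B/d$ given by $p=d\,g(d)$. So $\psi(h_0)=ch_0$, and
\[ \psi(h_1)=Q(ch_0)=c^ph_1. \]

\emph{Step 2. An auxiliary perfectoid ring.}

Write $\Sph[z^{1/p^\infty}]=\Sph[\N[1/p]]$, and consider the map
\[ S=\bigl(W^+(R)\otimes\Sph[z^{1/p^\infty}]\bigr)^\wedge_{(p,z)}\longrightarrow B'=\bigl(B\otimes\Sph[z^{1/p^\infty}]\bigr)^\wedge_{(d,z)}. \]
Let $L$ be the $z$-adic completion of $R[z^{1/p^\infty}]$, and put $A'=\pi_0B'$. By Proposition~\ref{prop:witt}, $S\simeq W^+(L)$. By Proposition~\ref{prop:complete}, $B'\mm d\simeq L$. Thus $A'/(d)=L$, and the composite $W(L)\to A'\to L$ is reduction modulo $p$.

The algebras $B'\mm(d-z)$ and $B'\mm d$ agree after base change to the $\E_\infty$-ring $B'\otimes_{\Sph[z]}\Sph=B'/z$. There they both become the discrete ring $L/(z)$. By Proposition~\ref{prop:complete}, $R'=B'\mm(d-z)$ is discrete, $z$-complete and $z$-torsion-free. So $(B',d-z)$ is a Hopkins--Mahowald pair with quotient $R'$.

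The element $\xi=p-z\,g(z)\in W(L)$ is distinguished and maps to zero in $R'$. The map $W(L)/(\xi)\to R'$ is bijective modulo $z$, hence bijective by Lemma~\ref{lem:iso}. So $R'$ is perfectoid with tilt $L$ \cite[Theorem 3.10]{BS}.

\emph{Step 3. The divisibility.}

Consider the map of even rings
\[ \TC^-(R';\Z_p)\simeq\TC^-(R'/S)\longrightarrow T=\TC^-(R'/B'), \]
where the first equivalence follows from \cite[Section 5.5]{Mao}. By Proposition~\ref{prop:thh}, it induces $W(L)\to A'$ on $\pi_0$.

The ring $T$ is a $B$-algebra. By Lemma~\ref{lem:bottom}(3), $v_1t^{p-1}$ is divisible by $b$ in $A'/(p)$. Now reduce modulo $d$. By Step 1 and Lemma~\ref{lem:v1}, we obtain $\bar\xi^p\in c^pL$. Since $L$ is perfect, $\bar\xi=-z\,\bar g(z)$ lies in $cL$. So $c$ divides every coefficient of $\bar g$.

\emph{Step 4. Change of generator.}

We can now write $g=[c]U+pg_1$, with $U,g_1\in W(R)[[z]]$ and $U(0)=1$. Put
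\[ y=\frac{d\,U(d)}{1-d\,g_1(d)}\in A. \]
Then $(y)=(d)$ and $p=[c]y$. By Lemma~\ref{lem:iso}, $W(R)[[y]]/(p-[c]y)\to A$ is an isomorphism.
\end{proof}

\appendix
\section{Recollection of completions and bar constructions}

Let $B$ be a connective $\E_n$-ring with $3\le n\le\infty$, and let $I\subseteq\pi_0B$ be a finitely generated ideal. A $B$-module is $I$-complete if and only if its homotopy groups are.

\begin{proposition}[see {\cite[Section 7.3]{SAG}}]\label{prop:complete}
\leavevmode
\begin{enumerate}[\upshape(1)]
\item Complete modules are closed under limits and extensions. Discrete complete modules are closed under kernels and cokernels. A discrete complete module $M$ with $M=IM$ is zero. If $B$ is complete, then $I$ lies in the Jacobson radical.
\item The completion $\widehat B$ is a connective $\E_n$-ring. The completion of an almost perfect module $M$ is $\widehat B\otimes_BM$. In particular, $M$ is complete if $B$ is.
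\item If $M$ is $d$-complete and $M/d$ is discrete, then $M$ is discrete, $d$-torsion-free and $d$-adically complete.
\end{enumerate}
\end{proposition}

In (2), $\widehat B$ is the endomorphism ring of the unit in the $\E_{n-1}$-monoidal category of complete modules. Part (3) follows from (1) and the long exact sequence of homotopy groups.

\begin{lemma}\label{lem:iso}
Let $M\to M'$ be a map of discrete $x$-complete modules, with $M'$ $x$-torsion-free. If $M/xM\to M'/xM'$ is bijective, then so is $M\to M'$.
\end{lemma}

\begin{proof}
The cokernel is complete and vanishes modulo $x$, so it is zero. Since $M'$ is $x$-torsion-free, the kernel also vanishes modulo $x$, so it is zero.
\end{proof}

Let $R$ be a commutative ring. Call a nonnegatively graded $\E_n$-$R$-algebra $C$ \emph{connected} if its weight zero part is $R$, and write $\BAR C=R\otimes_CR$.

\begin{proposition}\label{prop:barfacts}
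A map of connected graded $\E_n$-$R$-algebras is an equivalence if its $n$-fold bar construction is. If $\BAR^{(n)}C$ is concentrated in weights $0$ and $1$, then $C$ is the free $\E_n$-algebra on its weight one part.
\end{proposition}

\begin{proof}
Suppose that a map is an equivalence in weights below $j$. In weight $j$, the cofiber of the induced map of bar constructions is then the suspension of the cofiber of the map. This proves the first assertion. The second follows from the first and from the formula $\BAR^{(n)}\Free_{\E_n}(M)\simeq R\oplus\Sigma^nM$ \cite[Section 5.2.3]{HA}.
\end{proof}

\begin{thebibliography}{BMMS}

\bibitem[ACB]{ACB} O. Antol\'in-Camarena and T. Barthel, \emph{A simple universal property of Thom ring spectra}, J. Topol. 12 (2019).

\bibitem[BMS]{BMS} B. Bhatt, M. Morrow and P. Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019).

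\bibitem[BS]{BS} B. Bhatt and P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022).

\bibitem[BMMS]{BMMS} R. Bruner, J. P. May, J. McClure and M. Steinberger, \emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math. 1176, 1986.

\bibitem[CNY]{CNY} S. Carmeli, T. Nikolaus and A. Yuan, \emph{Maps between spherical group rings}, arXiv:2405.06448.

\bibitem[Coh]{Coh} F. Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces, $n\ge0$}, in: The homology of iterated loop spaces, Lecture Notes in Math. 533, 1976.

\bibitem[CMT]{CMT} F. Cohen, J. P. May and L. Taylor, \emph{$K(\Z,0)$ and $K(\Z_2,0)$ as Thom spectra}, Illinois J. Math. 25 (1981).

\bibitem[Dev]{Dev} S. Devalapurkar, \emph{Topological Hochschild homology, truncated Brown--Peterson spectra, and a topological Sen operator}, arXiv:2303.17344.

\bibitem[HRW]{HRW} J. Hahn, A. Raksit and D. Wilson, \emph{A motivic filtration on the topological cyclic homology of commutative ring spectra}, arXiv:2206.11208.

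\bibitem[Ill]{Ill} L. Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, 1971.

\bibitem[KKa]{KKato} K. Kato, \emph{Toric singularities}, Amer. J. Math. 116 (1994).

\bibitem[YKa]{YKato} Y. Kato, \emph{Prisms, logarithmic prisms, and $\Lambda$-prisms in stable $\infty$-categories}, arXiv:2612.44413.

\bibitem[KN]{KN} A. Krause and T. Nikolaus, \emph{B\"okstedt periodicity and quotients of DVRs}, Compos. Math. 158 (2022).

\bibitem[Ell]{Ell} J. Lurie, \emph{Elliptic cohomology II: Orientations}, 2018.

\bibitem[HA]{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[Rot]{Rot} J. Lurie, \emph{Rotation invariance in algebraic $K$-theory}, 2015.

\bibitem[SAG]{SAG} J. Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem[Mao]{Mao} Z. Mao, \emph{Perfectoid rings as Thom spectra}, Selecta Math. 29 (2023). Numbering as in arXiv:2003.08697.

\bibitem[May]{May} J. P. May, \emph{A general algebraic approach to Steenrod operations}, in: Lecture Notes in Math. 168, 1970.

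\bibitem[Pri]{Pri} S. Priddy, \emph{Mod $p$ right derived functor algebras of the symmetric algebra functor}, J. Pure Appl. Algebra 3 (1973).

\bibitem[Sza]{Sza} R. Szafarczyk, \emph{An obstruction to lifting schemes to spectral schemes}, arXiv:2607.11853.

\end{thebibliography}

\end{document}
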